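# Uniform Kazhdan constants in finite index subgroups of $SL_n(\mathbb Z)$ without bounded generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadad's theorem states that every finite index subgroup of $SL_n(\mathbb Z)$, $n\ge3$, contains infinitely many finite index subgroups whose Kazhdan constants are uniformly positive, for generating sets whose size depends only on $n$. His proof rests on a uniform form of the Carter–Keller–Paige bounded generation theorem. We give a short proof without bounded generation. A midpoint argument shows that it suffices to bound the lengths of the *conjugates* of elements of two generating subgroups, and a matrix identity bounds these lengths by 12. As a by-product, we determine the Kazhdan constant of the principal congruence subgroup of level $m$, for Hadad's generators, up to an absolute factor: it has order $1/(nm)$.

## 1. Introduction

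For a group $G$ with finite generating set $S$, the Kazhdan constant $\kappa(G,S)$ is the infimum of $\max_{s\in S}\|s\xi-\xi\|$ over all unit vectors $\xi$ in unitary representations of $G$ without nonzero invariant vectors.

Let $e_1,\dots,e_n$ be the standard column vectors. For $i\ne j$, let $x_{ij}(t)=I+te_ie_j^{\mathsf T}$ be the elementary matrix. Let $\Gamma_n(m)$ be the kernel of $SL_n(\mathbb Z)\to SL_n(\mathbb Z/m)$.

We prove the main theorem of Hadad [H], with an explicit number of generators.

**Theorem A.** *Let $n\ge3$, and let $\Gamma$ have finite index in $SL_n(\mathbb Z)$. There are $\varepsilon=\varepsilon(\Gamma)>0$ and infinitely many finite index subgroups $G\le\Gamma$, each having a generating set $S$ with*
$$|S|=2(n-1)^2\qquad\text{and}\qquad \kappa(G,S)>\varepsilon .$$

### Previous work

Shalom [Sh1], building on Burger [B], estimated the Kazhdan constant of $SL_n(\mathbb Z)$ by combining relative property (T) with bounded generation. Kassabov [K] found its order of magnitude for the elementary generators, namely $n^{-1/2}$.

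The only earlier proof of Theorem A that I know is Hadad's. It follows Shalom's method, and so it needs bounded generation of the groups $E_n(m)=\langle x_{ij}(m):i\ne j\rangle$, uniformly in $m$. This is supplied by an argument of Morris, which uses the Carter–Keller–Paige theory [Mo] and the compactness theorem of first-order logic, and gives no explicit bound. The proof also uses stable range reductions, a theorem of Tits [T], factorizations in finite quotients, the congruence subgroup theorem and Selberg's theorem.

For elementary groups over rings *with identity*, Shalom [Sh2] weakened the bounded generation hypothesis, and Ershov–Jaikin-Zapirain [EJ] and Mimura [Mi] removed it. Ozawa [O] proved a substitute for property (T) over rings without identity when $n$ is large. Theorem A is not among the results of these papers.

### What is new

The main new ingredient is Lemma 1, which replaces bounded generation by a bound on the lengths of conjugates. Its proof uses only the parallelogram law, and its hypothesis is verified here by a single matrix identity. This removes the Carter–Keller–Paige theory, the compactness argument, the stable range reductions, Tits's theorem and the factorizations in finite quotients.

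The proof also gives more than the original one.

- The number of generators is independent of $\Gamma$ for $n=3$ as well. For $n=3$, the sets constructed in the arXiv version of [H] contain a generating set of $\Gamma_2(m)$, whose rank is unbounded in $m$.
- If $\Gamma$ contains all $x_{ij}(m)$, one can take $\varepsilon=c/(\sqrt n\,m^2)$ with an absolute constant $c>0$.
- It yields two-sided bounds for $\Gamma_n(m)$ that match in both $n$ and $m$ (Theorem B in Section 7, which is not needed for Theorem A).

### Results quoted

Besides the spectral theorem, we use two classical results. Both theorems are also used in [H].

**(C) The congruence subgroup theorem** (Mennicke [Me], Bass–Lazard–Serre [BLS]). *For $n\ge3$ and $Q\ge1$, the group $\Gamma_n(Q)$ is generated by the $SL_n(\mathbb Z)$-conjugates of the matrices $x_{ij}(Q)$.*

**(S) Selberg's theorem** ([Se]; see [L, §§4.3–4.4] for this form). *There is $\tau_2>0$ such that $\kappa\big(SL_2(\mathbb Z/N),\{x_{12}(1),x_{21}(1)\}\big)\ge\tau_2$ for all $N\ge2$.*

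We need (S) only when $n=3$.

### Credit for ideas

The shape of our subgroups, a fixed upper left block together with a last row and column of high level, is Hadad's. So is the final passage to a finite quotient. The supremum of a norm over a group, used in Lemma 1, is a standard renorming; compare [BFGM, Proposition 2.3]. The identity in Lemma 2 is a variant of Suslin's factorization of transvections [Su], and related generation statements appear in [T] and [vdK, Lemma 2.2]. Lemma 3 is the argument of Burger and Shalom, which is also used in [H]. All three lemmas are proved in full below.

## 2. Notation

All representations are unitary. Given a representation of $G$ on $\mathcal H$, a subset $X\subseteq G$ and a subgroup $A\le G$, put
$$\delta_X(\xi)=\sup_{x\in X}\|x\xi-\xi\|,\qquad d_A(\xi)=\operatorname{dist}(\xi,\mathcal H^A),$$
where $\mathcal H^A$ is the space of $A$-fixed vectors. Thus $\kappa(G,S)^{-1}$ is the least $C$ such that $d_G\le C\delta_S$ in every representation.

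We use three standard facts. First,
$$d_A\le\delta_A\le2d_A. \tag{1}$$
The left inequality holds because the point of least norm in the closed convex hull of $A\xi$ is $A$-fixed. The right one is the triangle inequality.

Second, if $A$ is abelian and generated by subgroups $A_1,\dots,A_k$, then
$$d_A^2\le d_{A_1}^2+\dots+d_{A_k}^2. \tag{2}$$
Indeed, the orthogonal projections $P_i$ onto $\mathcal H^{A_i}$ commute, so $1-\prod P_i\le\sum(1-P_i)$.

Third, suppose that $N$ is normal in $G$ and that $d_N\le C\delta_S$ in every representation of $G$. If $\bar S$ is the image of $S$ in $G/N$, then
$$\kappa(G,S)^{-1}\le C+\kappa(G/N,\bar S)^{-1}. \tag{3}$$
Indeed, the projection $P$ onto $\mathcal H^N$ commutes with $G$, so $\delta_S(P\xi)\le\delta_S(\xi)$. Now use $d_G(\xi)\le d_N(\xi)+d_G(P\xi)$, noting that $G$ acts on $\mathcal H^N$ through $G/N$.

## 3. It suffices to bound conjugates

**Lemma 1.** *Let a group $K$ be generated by subgroups $U$ and $V$, and put $X=U\cup V$. Suppose that every $K$-conjugate of an element of $X$ is a product of at most $r$ elements of $X$, where $r\ge1$. Then, in every representation of $K$,*
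$$d_K\le64r^4\,\delta_X .$$

*Proof.* Write $\delta=\delta_X$. Since $\|xg\xi-g\xi\|=\|g^{-1}xg\xi-\xi\|$, the hypothesis gives $\delta(g\xi)\le r\delta(\xi)$ for all $g\in K$. Applying this also to $g^{-1}$, we get
$$r^{-1}\delta(\xi)\le\delta(g\xi)\le r\delta(\xi). \tag{4}$$
The function $\Phi=d_U^2+d_V^2$ is a quadratic form, and $\delta^2/4\le\Phi\le2\delta^2$ by (1). Put
$$f(\xi)=\sup_{g\in K}\Phi(g\xi)^{1/2}.$$
By (4), $f(\xi)\le\sqrt2\,r\,\delta(\xi)$. We shall move $\xi$ to a fixed vector in steps whose lengths are controlled by the decrease of $f$.

Choose $x\in X$ with $\|x\xi-\xi\|\ge\delta(\xi)/2$, and set
$$\xi'=\tfrac12(\xi+x\xi),\qquad \eta=\tfrac12(\xi-x\xi)=\xi-\xi'.$$
Then $\delta(\xi)\le4\|\eta\|$, and hence $f(\xi)\le4\sqrt2\,r\|\eta\|$.

The vector $\eta$ is orthogonal to every vector fixed by $x$. So $d_U(\eta)=\|\eta\|$ or $d_V(\eta)=\|\eta\|$, and in either case $\delta(\eta)\ge\|\eta\|$ by (1). By (4), it follows that $\Phi(g\eta)\ge\|\eta\|^2/(4r^2)$ for *every* $g\in K$. The parallelogram law now gives
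$$\Phi(g\xi')=\tfrac12\Phi(g\xi)+\tfrac12\Phi(gx\xi)-\Phi(g\eta)\le f(\xi)^2-\frac{\|\eta\|^2}{4r^2}.$$
Taking the supremum over $g$, we obtain $f(\xi')\le f(\xi)$ and
$$\frac{\|\eta\|^2}{4r^2}\le f(\xi)^2-f(\xi')^2\le2f(\xi)\big(f(\xi)-f(\xi')\big)\le8\sqrt2\,r\|\eta\|\big(f(\xi)-f(\xi')\big).$$
Therefore
$$\|\xi-\xi'\|\le32\sqrt2\,r^3\big(f(\xi)-f(\xi')\big), \tag{5}$$
which also holds trivially if $\eta=0$.

Iterate, putting $\xi_0=\xi$ and $\xi_{j+1}=\xi_j'$. The bounds (5) telescope:
$$\sum_j\|\xi_j-\xi_{j+1}\|\le32\sqrt2\,r^3f(\xi)\le64r^4\delta(\xi).$$
So $(\xi_j)$ converges to a vector within $64r^4\delta(\xi)$ of $\xi$. Since $\delta(\xi_j)\le4\|\xi_j-\xi_{j+1}\|\to0$, the limit is fixed by $X$, and hence by $K$. ∎

## 4. A matrix identity

From now on $n\ge3$. Let $L\cong SL_{n-1}(\mathbb Z)$ be the upper left block subgroup of $SL_n(\mathbb Z)$. For $q\ge1$ put
$$U_q=\langle x_{in}(q):i<n\rangle,\qquad V_q=\langle x_{ni}(q):i<n\rangle,\qquad K_q=\langle U_q,V_q\rangle .$$
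The groups $U_q$ and $V_q$ are abelian, and $L$ normalizes each of them.

**Lemma 2.**

(a) *Every $K_q$-conjugate of an element of $U_q\cup V_q$ is a product of at most 12 elements of $U_q\cup V_q$.*

(b) *In blocks of sizes $n-1$ and $1$,*
$$K_q=\left\{\begin{pmatrix}A&b\\c&z\end{pmatrix}\in SL_n(\mathbb Z):\ A\equiv I,\ z\equiv1\ (\mathrm{mod}\ q^2),\quad b\equiv0,\ c\equiv0\ (\mathrm{mod}\ q)\right\}.$$
*In particular, $K_q\supseteq\Gamma_n(q^2)$.*

*Proof.* Transposition preserves $K_q$ and exchanges $U_q$ with $V_q$. So in (a) it is enough to treat conjugates of elements of $V_q$.

Put $Q=q^2$ and $D=\operatorname{diag}(1,\dots,1,q)$. The map $g\mapsto DgD^{-1}$ carries $U_q$ to $U_1$, carries $V_q$ to $V_Q$, and carries the right side of (b) to the group $U_1\Gamma_n(Q)$. Let $Y=U_1\cup V_Q$.

**Claim.** *If $v$ is an integer column and $w$ an integer row with $wv=0$, then $I+Qvw$ is a product of at most 12 elements of $Y$.*

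Every $SL_n(\mathbb Z)$-conjugate of an element of $V_Q$ has this form, so the claim gives (a). Every conjugate of $x_{ij}(Q)$ has this form too. Hence the claim and (C) give $\langle Y\rangle=U_1\Gamma_n(Q)$, which is (b).

To prove the claim, note that conjugation by $l\in L$ preserves $Y$ and replaces $(v,w)$ by $(lv,wl^{-1})$. By the Euclidean algorithm, we may therefore assume $v=\alpha e_1+\beta e_n$. In particular $v_2=0$. For each $k\in\mathbb Z$, the matrix
$$t_k=I+kQ\,ve_2^{\mathsf T}=x_{12}(kQ\alpha)\,x_{n2}(kQ\beta)=[x_{1n}(k\alpha),x_{n2}(Q)]\;x_{n2}(kQ\beta)$$
is a product of five elements of $Y$.

Put $w'=w-w_2e_2^{\mathsf T}$ and
$$h=I+e_2w'=\prod_{j\ne2}x_{2j}(w_j).$$
Since $h\in U_1L$, the conjugate $h^{-1}t_1h$ is a product of seven elements of $Y$. Since $w'v=0$, we have $hv=v$, so $h^{-1}t_1h=I+Qv(e_2^{\mathsf T}+w')$. As $(e_2^{\mathsf T}+w')v=0$, it follows that
$$I+Qvw=(h^{-1}t_1h)\,t_{w_2-1}.$$
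This is a product of $7+5$ elements of $Y$. ∎

## 5. An estimate independent of the level

**Lemma 3.** *Let $M\ge1$ be an integer. Let $F\subset SL_2(\mathbb Z)\ltimes\mathbb Z^2$ consist of the standard basis of $\mathbb Z^2$ and the shears $\left(\begin{smallmatrix}1&M\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$. Then $d_{\mathbb Z^2}\le30M\,\delta_F$ in every representation of $\langle F\rangle$.*

*Proof.* Since $\mathbb Z^2$ is normal, we may pass to the orthogonal complement of its fixed vectors. Suppose, for a contradiction, that a unit vector $\xi$ there has $\delta_F(\xi)\le\theta:=1/(30M)$.

Let $P$ be the spectral measure of $\mathbb Z^2$ on the dual torus, identified with $(-\frac12,\frac12]^2$. Then $\mu(B)=\|P(B)\xi\|^2$ is a probability measure with $\mu(\{0\})=0$. Since $|e^{2\pi\mathrm is}-1|\ge4|s|$ for $|s|\le\frac12$, almost invariance under the two basis vectors gives
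$$\int(s^2+t^2)\,d\mu(s,t)\le\theta^2/8 .$$
So the set where $\max(|s|,|t|)\ge1/(8M)$ has measure at most $8M^2\theta^2<0.01$. Exchanging the coordinates if necessary, we may assume that
$$B=\{(s,t):\ |s|\le|t|,\ \ 0<|t|<1/(8M)\}$$
has $\mu(B)>0.49$.

The cube $g$ of one of the shears, or of its inverse, acts on the torus by $(s,t)\mapsto(s+3Mt,t)$. Since $P(g^{\pm1}B)=g^{\pm1}P(B)g^{\mp1}$, we have
$$\mu(g^{\pm1}B)^{1/2}=\|P(B)g^{\mp1}\xi\|\ge\mu(B)^{1/2}-3\theta>0.6 .$$
On $B$ we have $|s\pm3Mt|<\frac12$, so no reduction modulo 1 occurs. On the sets $g^{-1}B$, $B$ and $gB$, the ratio $s/t$ is therefore within $1$ of $-3M$, $0$ and $3M$ respectively. So these three sets are disjoint. Each has measure greater than $1/3$, a contradiction. ∎

The three lemmas combine into the estimate on which everything rests. Its constant does not depend on $q$.

**Proposition 4.** *For integers $q,M\ge1$, let*
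$$T=T(q,M)=\{x_{in}(q),\,x_{ni}(q):i<n\}\cup\{x_{ij}(M):i,j<n,\ i\ne j\}.$$
*Then $d_{K_q}\le10^8\sqrt n\,M\,\delta_T$ in every representation of $\langle T\rangle$.*

*Proof.* Given $i<n$, choose $j<n$ with $j\ne i$. The matrices $x_{in}(q),x_{jn}(q),x_{ij}(M),x_{ji}(M)$ generate a copy of the group in Lemma 3, and they correspond to the set $F$. Hence $d_{\langle x_{in}(q)\rangle}\le30M\delta_T$. By (1) and (2),
$$\delta_{U_q}\le2d_{U_q}\le60\sqrt n\,M\,\delta_T .$$
The same bound holds for $V_q$, because inverse transposition is an automorphism of $\langle T\rangle$ taking $T$ to $T^{-1}$ and $U_q$ to $V_q$. By Lemma 2(a), we may apply Lemma 1 with $r=12$. Finally, $64\cdot12^4\cdot60<10^8$. ∎

Since $K_1=SL_n(\mathbb Z)$, the case $q=M=1$ is property (T) for $SL_n(\mathbb Z)$. Put $\tau_d=10^{-8}d^{-1/2}$ for $d\ge3$. Passing to quotients when $d\ge3$, and using (S) when $d=2$, we get
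$$\kappa\big(SL_d(\mathbb Z/N),\{x_{ij}(1):i\ne j\}\big)\ge\tau_d\qquad(d\ge2,\ N\ge2). \tag{6}$$

## 6. Proof of Theorem A

Since $\Gamma$ has finite index, there is $m\ge1$ such that $\Gamma$ contains every $x_{ij}(m)$. For each prime $p\nmid m$, put $q=mp$ and choose an integer $a>m^2$ with
$$a\equiv0\pmod{m^2},\qquad a\equiv1\pmod{p^2}.$$
Define
$$S_p=T(q,m^2)\cup\{x_{ij}(a):i,j<n,\ i\ne j\},\qquad G_p=\langle S_p\rangle\le\Gamma .$$
Then $|S_p|=2(n-1)+2(n-1)(n-2)=2(n-1)^2$.

The group $G_p$ contains $K_q$, so it has finite index by Lemma 2(b). All its elements are block diagonal modulo $q$, and it contains $x_{1n}(q)$. Thus $q=mp$ is the greatest common divisor of their $(1,n)$ entries, and the groups $G_p$ are pairwise distinct.

The subgroup $\Lambda=\langle x_{ij}(m^2):i,j<n,\ i\ne j\rangle$ of $L$ normalizes $K_q$ and contains the generators $x_{ij}(a)$. Hence $K_q$ is normal in $G_p=K_q\Lambda$. Every element of $\Lambda$ is congruent to $I$ modulo $m^2$. By Lemma 2(b), such an element lies in $K_q$ exactly when it is also congruent to $I$ modulo $p^2$. Reduction of $\Lambda$ modulo $p^2$ sends the $x_{ij}(a)$ to the generators $x_{ij}(1)$ of $SL_{n-1}(\mathbb Z/p^2)$. Therefore
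$$G_p/K_q\cong\Lambda/(\Lambda\cap K_q)\cong SL_{n-1}(\mathbb Z/p^2),$$
and the image of $S_p$ contains all the $x_{ij}(1)$.

Now (3), Proposition 4 and (6) give
$$\kappa(G_p,S_p)^{-1}\le10^8\sqrt n\,m^2+\tau_{n-1}^{-1}.$$
The right side does not depend on $p$, which proves the theorem. ∎

## 7. A by-product: principal congruence subgroups

Following [H], put
$$y=I-\sum_{i<n}e_{i+1}e_i^{\mathsf T},\qquad S_n(m)=\{x_{ij}(m):i\ne j\},\qquad \Sigma_n(m)=S_n(m)\cup y^{-1}S_n(m)y .$$
Hadad showed that $\kappa(E_n(m),S_n(m))$ and $\kappa(\Gamma_n(m),\Sigma_n(m))$ have order $1/m$ for fixed $n$. He also showed that the second is at least $c/(n^3m)$, with a non-explicit $c>0$. Proposition 4 gives the order in both variables.

**Theorem B.** *Let $n\ge3$ and $m\ge2$. Let $(G,S)$ be either $(E_n(m),S_n(m))$ or $(\Gamma_n(m),\Sigma_n(m))$. Then $S$ generates $G$, and*
$$\frac{10^{-8}}{nm}\le\kappa(G,S)\le\frac{11}{nm}.$$

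*Proof.* The map $I+mZ\mapsto Z\bmod m$ is a homomorphism from $\Gamma_n(m)$ to the additive group of traceless matrices over $\mathbb Z/m$. Its kernel is $N=\Gamma_n(m^2)$, and $N\le K_m\le E_n(m)$ by Lemma 2(b).

*Generation.* The images of $S_n(m)$ span the matrices with zero diagonal. The image of $y^{-1}x_{i,i+1}(m)y$ is $(e_i+\dots+e_n)(e_{i+1}-e_i)^{\mathsf T}$. Its diagonal has $-1$ in position $i$, has $1$ in position $i+1$, and is zero elsewhere. So the images of $\Sigma_n(m)$ span all traceless matrices, and $\Sigma_n(m)$ generates $\Gamma_n(m)$.

*Lower bound.* Since $T(m,m)=S_n(m)\subseteq S$, Proposition 4 gives
$$d_N\le d_{K_m}\le10^8\sqrt n\,m\,\delta_S .$$
The group $G/N$ is abelian of exponent dividing $m$. In any of its representations, (1) gives $d_{\langle s\rangle}\le\frac m2\delta_{\bar S}$ for each $s\in\bar S$. As $|S|\le2n^2$, inequality (2) yields $\kappa(G/N,\bar S)^{-1}\le nm$. By (3),
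$$\kappa(G,S)^{-1}\le10^8\sqrt n\,m+nm\le10^8nm .$$

*Upper bound.* Let $\zeta=e^{2\pi\mathrm i/m}$. For $k\ne l$, define a character of $G$ by
$$\chi_{kl}(I+mZ)=\zeta^{(yZ)_{kl}}.$$
It is nontrivial, since $\chi_{kl}(x_{kl}(m))=\zeta$. So the direct sum of these $n(n-1)$ characters has no nonzero invariant vector.

If $I+mZ\in S$, then $yZ$ equals $ye_ie_j^{\mathsf T}$ or $e_ie_j^{\mathsf T}y$ for some $i\ne j$. Such a matrix has at most two nonzero entries, each equal to $\pm1$. Hence every element of $S$ moves a unit vector with all coordinates equal by at most
$$|\zeta-1|\sqrt{\frac2{n(n-1)}}\le\frac{2\pi\sqrt3}{nm}<\frac{11}{nm}.\qquad∎$$
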